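\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Wt}{\widetilde{W}}

\begin{document}
\title{Isomorphisms of spherical convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integrable bi-invariant functions on a semisimple group form a commutative Banach algebra, whose characters are parametrized by a tube in $\mathbb{C}^{r}$. We prove that every isomorphism between two such algebras acts on the tubes by an affine map, and we deduce their classification. The algebra of a symmetric space of noncompact type remembers each irreducible factor of higher rank, but only the dimension of each factor of rank one.
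\end{abstract}

\maketitle

\section{Introduction}

The spherical algebra of a Riemannian symmetric space $X=G/K$ of noncompact type is the convolution algebra $\A(X)=L^{1}(K\backslash G/K)$. It is the counterpart for $X$ of the group algebra of an abelian group. We solve the isomorphism problem for these algebras: $\A(X)$ and $\A(X')$ are isomorphic if and only if the irreducible factors of $X$ and $X'$ can be paired so that paired factors either are homothetic, or have rank one and the same dimension. We also find all the isomorphisms. Nothing is assumed about their norms or their behavior under the involution.

For abelian groups, the corresponding problem was solved by Beurling and Helson \cite{BH} and by Cohen \cite{Cohen}. The theorems of Wendel \cite{Wendel} and of Kalton and Wood \cite{KW} on general groups require the isomorphism to have small norm, and the work of Bloom and Walter \cite{BW} on hypergroups concerns isometries. We know of no earlier classification of the algebras $\A(X)$, even in rank one. Their usual dense subalgebras have explicit Fourier descriptions, and these show that much of $X$ is lost: the algebra of test functions depends only on the Weyl group $W$ \cite{GGA}, and the $L^{1}$-Schwartz algebra only on $W$ and the half sum $\rho$ of the positive roots \cite{TV}.

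Our main step is to show that the dual map of an isomorphism, which is holomorphic, must be linear. Arias and Latr\'{e}moli\`{e}re \cite{AL} take such a step for noncommutative domain algebras by means of Cartan's theorem on circular domains. Our character spaces are quotients of tubes and may have nonlinear automorphisms. We therefore prove a weak theorem of Beurling--Helson type on the Shilov boundary, and carry it into the tube by boundary uniqueness. This recovers $W$ and $\rho$. The behavior of spherical functions at infinity then supplies one more integer for each wall, and these invariants turn out to be complete.

The linearity argument works over non-Archimedean fields as well. There it shows that the $L^{1}$-completion of the spherical Hecke algebra of a simply connected, almost simple Chevalley group determines the root system and the size of the residue field.

Section 2 collects the facts we need about spherical functions. Section 3 extracts the invariants from an isomorphism. Section 4 constructs the isomorphisms in rank one and gives the classification.

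Throughout, an isomorphism is a bijective homomorphism of complex algebras. Objects attached to a second space $X'$ carry a prime. The letter $C$ stands for constants which may change from line to line, and $f\asymp g$ means $C^{-1}g\leq f\leq Cg$.

Two pairs of spaces will illustrate the results. The spaces
\begin{equation*}
SL_{3}(\mathbb{R})/SO(3)\qquad\text{and}\qquad SL_{3}(\mathbb{C})/SU(3)
\end{equation*}
have linearly equivalent tubes and isomorphic $L^{1}$-Schwartz algebras, but their spherical algebras are not isomorphic. The real hyperbolic $4$-space and the complex hyperbolic plane are not homothetic, but their spherical algebras are isomorphic.

\section{Background}

We set up a notation which covers real and non-Archimedean groups at once. Our references are \cite[Chapter IV]{GGA} for the former and \cite{Mac,Satake} for the latter.

\subsection{Spherical Algebras}

In the \emph{real case}, $X$ is a symmetric space of noncompact type, $G$ is the identity component of its isometry group, and $K$ is the stabilizer of a base point. Let $\fa$ be a Cartan subspace and $\Sigma\subset\fa^{\ast}$ the system of restricted roots, with multiplicities $m_{\alpha}$. We put
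\begin{equation*}
\Lambda=\fa,\qquad a_{Y}=\exp Y,\qquad \rho=\tfrac{1}{2}\sum_{\alpha>0}m_{\alpha}\alpha .
\end{equation*}

In the \emph{non-Archimedean case}, $F$ is a local field with ring of integers $\mathcal{O}$, uniformizer $\varpi$ and residue field of size $q$, and $\mathbf{G}$ is a simply connected, almost simple Chevalley group. Let $G=\mathbf{G}(F)$, $K=\mathbf{G}(\mathcal{O})$ and $X=G/K$. Let $\Sigma$ be the root system and $\Lambda$ the cocharacter lattice of the standard torus. The simple coroots form a basis of $\Lambda$. We put
\begin{equation*}
\fa=\Lambda\otimes\mathbb{R},\qquad a_{Y}=Y(\varpi^{-1}),\qquad \rho=\tfrac{1}{2}\log q\sum_{\alpha>0}\alpha .
\end{equation*}

In both cases $r=\dim\fa$ is the rank, $W$ the Weyl group, $\fa^{+}$ the open positive chamber, and $N,\overline{N}$ the unipotent groups given by the positive and the negative roots. Each $g\in G$ can be written as $g=k(g)a_{H(g)}n$ with $k(g)\in K$, $n\in N$ and a unique $H(g)\in\Lambda$. The double cosets of $K$ are the sets $Ka_{Y}K$, with $Y$ in $\Lambda^{+}=\Lambda\cap\overline{\fa^{+}}$. We thus identify bi-invariant measures on $G$ with measures on $\Lambda^{+}$, and we write $\sigma_{Y}$ for the unit mass at $Y$. A \emph{test function} on $G$ or on $\Lambda$ is a compactly supported function which is smooth in the real case and locally constant otherwise.

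\begin{definition}
The spherical algebra $\A(X)$ is the closed subalgebra of $L^{1}(G)$ formed by the $K$-bi-invariant functions.
\end{definition}

This algebra is commutative and semisimple, and its test functions are dense. Up to isometric isomorphism it does not depend on the choice of Haar measure. It has an approximate identity $(e_{j})$ of nonnegative test functions of integral one. In the real case we take $e_{j}$ supported within distance $1/j$ of the base point.

\subsection{Spherical Functions and the Tube}

For $\lambda\in\fa_{\mathbb{C}}^{\ast}$ set
\begin{equation}
\varphi_{\lambda}(g)=\int_{K}e^{(\lambda-\rho)(H(gk))}\,dk. \label{phi}
\end{equation}
The spherical transform of a bi-invariant measure or function $\mu$ is $\widehat{\mu}(\lambda)=\int\varphi_{\lambda}\,d\mu$. Let $\Lambda^{\perp}=\{\xi\in\fa^{\ast}:\xi(\Lambda)\subseteq2\pi\mathbb{Z}\}$, and let $\Wt=W\ltimes i\Lambda^{\perp}$ act on $\fa_{\mathbb{C}}^{\ast}$ by affine maps. In the real case $\Lambda^{\perp}=0$ and $\Wt=W$.

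\begin{theorem}[Harish-Chandra, Helgason, Gangolli \cite{GGA}; Satake \cite{Satake}]
\label{PW}
The spherical functions of $G$ are the $\varphi_{\lambda}$, and $\varphi_{\lambda}=\varphi_{\mu}$ if and only if $\mu\in\Wt\lambda$. The spherical transforms of the test functions in $\A(X)$ are exactly the Laplace transforms $\int_{\Lambda}b(Y)e^{\lambda(Y)}dY$ of the $W$-invariant test functions $b$ on $\Lambda$. In the real case, this correspondence preserves the property of being supported in the ball of a given radius about the origin.
\end{theorem}

Let $\Pi$ be the convex hull of $W\rho$. It contains $0$ in its interior. For $w\neq1$, the vector $\rho-w\rho$ is a nonzero combination of simple roots with nonnegative coefficients. Hence
\begin{equation}
(x-\rho)(Y)<0\qquad\text{for }x\in\Pi\setminus\{\rho\},\ Y\in\fa^{+}. \label{vertex}
\end{equation}
We call $\T=\Pi+i\fa^{\ast}$ the \emph{tube} of $X$, and $\rho+i\fa^{\ast}$ its \emph{edge}.

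\begin{theorem}[Helgason--Johnson \cite{HJ}; Macdonald \cite{Mac}]
The function $\varphi_{\lambda}$ is bounded if and only if $\lambda\in\T$. The characters of $\A(X)$ are the maps $f\mapsto\widehat{f}(\lambda)$ with $\lambda\in\T$.
\end{theorem}

By density of the test functions, each $\widehat{f}$ is continuous on $\T$, is holomorphic in its interior, and vanishes at infinity on $\T/\Wt$. So the bijection from $\T/\Wt$ onto the character space is continuous and proper, hence a homeomorphism. We identify the two spaces.

\begin{lemma}
\label{Shilov}
The Shilov boundary of $\A(X)$ is the image of the edge in $\T/\Wt$. Moreover, there are test functions $f_{1},\ldots,f_{r}\in\A(X)$ whose transforms are holomorphic coordinates on a neighborhood of $\rho$ in $\fa_{\mathbb{C}}^{\ast}$.
\end{lemma}

\begin{proof}
For a test function $f$, the three lines theorem shows that $\sup_{\xi}|\widehat{f}(x+i\xi)|$ is a convex function of $x$. Its maximum on $\Pi$ is attained at a vertex, and hence at $\rho$. By density, the image of the edge is a closed boundary.

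Now fix $\lambda_{0}$ in the edge. Choose a test function $b\geq0$ on $\Lambda$, of integral one and supported in $\fa^{+}$, such that the differences of points of $\{b>0\}$ generate $\Lambda$. Put
\begin{equation*}
h(\lambda)=\int_{\Lambda}b(Y)e^{(\lambda-\lambda_{0})(Y)}\,dY .
\end{equation*}
Then $h(\lambda_{0})=1$, and $h$ vanishes at infinity on $\T/i\Lambda^{\perp}$. By (\ref{vertex}) and the choice of $b$, we have $|h|<1$ on $\T\setminus(\lambda_{0}+i\Lambda^{\perp})$. By Theorem \ref{PW}, the functions $\sum_{w\in W}h(w\lambda)^{j}$ are spherical transforms. As $j\to\infty$ they tend to $1$ at $\lambda_{0}$, and to $0$ uniformly outside any neighborhood of its image in $\T/\Wt$. So this image lies in every closed boundary.

Finally take $\lambda_{0}=\rho$, and let $Y_{1},\ldots,Y_{r}\in\Lambda$ be a basis of $\fa$. The functions
\begin{equation*}
\sum_{w\in W}h(w\lambda)^{j}\left(e^{(w\lambda-\rho)(Y_{l})}-1\right),\qquad l=1,\ldots,r,
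\end{equation*}
are transforms of test functions. Their differentials at $\rho$ tend to $Y_{1},\ldots,Y_{r}$, so they are independent for large $j$.
\end{proof}

\subsection{Spherical Functions on the Edge}

Write $\mathcal{F}P(\xi)=\int e^{i\xi(Z)}dP(Z)$ for the Fourier transform of a measure on $\fa$. For $Y\in\Lambda^{+}$, let $P_{Y}$ be the image of the Haar probability of $K$ under $k\mapsto H(a_{Y}k)-Y$. By (\ref{phi}),
\begin{equation}
\varphi_{\rho+i\xi}(a_{Y})=e^{i\xi(Y)}\,\mathcal{F}P_{Y}(\xi)\qquad(\xi\in\fa^{\ast}). \label{edge}
\end{equation}
Harish-Chandra's function is $\bc(\lambda)=\int_{\overline{N}}e^{-(\lambda+\rho)(H(\bar{n}))}d\bar{n}$, normalized by $\bc(\rho)=1$. We write $Y\to\infty$ when $\alpha(Y)\to\infty$ for every positive root $\alpha$. The next lemma restates his computation of the asymptotics of $\varphi_{\lambda}$.

\begin{lemma}
\label{Tight}
The family $(P_{Y})_{Y\in\Lambda^{+}}$ is tight. As $Y\to\infty$, it converges weakly to a probability measure $P_{\infty}$ with $\mathcal{F}P_{\infty}(\xi)=\bc(\rho+i\xi)$.
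\end{lemma}

\begin{proof}
The map $\bar{n}\mapsto k(\bar{n})$ carries the probability $e^{-2\rho(H(\bar{n}))}d\bar{n}$ to the $K$-invariant probability on the flag variety. Also,
\begin{equation*}
H(a_{Y}k(\bar{n}))-Y=H(a_{Y}\bar{n}a_{Y}^{-1})-H(\bar{n}).
\end{equation*}
So $P_{Y}$ is the distribution of the right-hand side. If $\bar{n}$ ranges over a compact set and $Y$ over $\Lambda^{+}$, then $a_{Y}\bar{n}a_{Y}^{-1}$ stays in a compact set. This gives tightness. As $Y\to\infty$ these conjugates tend to the identity, so $P_{Y}$ tends to the distribution of $-H(\bar{n})$.
\end{proof}

In the real case, let $\Sigma_{0}^{+}$ be the set of indivisible positive roots. The map $\alpha\mapsto s_{\alpha}$ is a bijection from $\Sigma_{0}^{+}$ onto the reflections in $W$. Put $n_{\alpha}=m_{\alpha}+m_{2\alpha}$ and $\lambda_{\alpha}=\langle\lambda,\alpha\rangle/\langle\alpha,\alpha\rangle$.

\begin{theorem}[Harish-Chandra, Gindikin--Karpelevich \cite{GGA}]
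\label{GK}
In the real case there is a constant $c_{0}>0$ such that
\begin{equation*}
\bc(\lambda)=c_{0}\prod_{\alpha\in\Sigma_{0}^{+}}\frac{2^{-\lambda_{\alpha}}\Gamma(\lambda_{\alpha})}{\Gamma\left(\frac{m_{\alpha}}{4}+\frac{1}{2}+\frac{\lambda_{\alpha}}{2}\right)\Gamma\left(\frac{m_{\alpha}}{4}+\frac{m_{2\alpha}}{2}+\frac{\lambda_{\alpha}}{2}\right)} .
\end{equation*}
Up to a constant factor, the map $f\mapsto\widehat{f}(i\xi)$ extends to a unitary from $L^{2}(K\backslash G/K)$ onto the $W$-invariant part of $L^{2}(\fa^{\ast},|\bc(i\xi)|^{-2}d\xi)$.
\end{theorem}

Since $\rho_{\alpha}>0$, Stirling's formula gives
\begin{equation}
|\bc(\rho+i\xi)|\asymp\prod_{\alpha\in\Sigma_{0}^{+}}(1+|\xi_{\alpha}|)^{-n_{\alpha}/2}\qquad(\xi\in\fa^{\ast}). \label{size}
\end{equation}

With these tools at hand, we turn to the following question.

\begin{problem}
For which $X$ and $X'$ are the algebras $\A(X)$ and $\A(X')$ isomorphic, and what are the isomorphisms?
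\end{problem}

\section{Isomorphisms between spherical algebras}

In this section $\Phi:\A(X)\to\A(X')$ is an isomorphism. Both algebras are commutative and semisimple, so $\Phi$ and its inverse are bounded.

\subsection{The Dual Map of an Isomorphism}

The dual of $\Phi$ is a homeomorphism $\psi:\T'/\Wt'\to\T/\Wt$, and $\widehat{\Phi f}=\widehat{f}\circ\psi$. We begin with the usual extension of $\Phi$ to measures.

\begin{lemma}
\label{Transfer}
For each $Y\in\Lambda^{+}$ there is a unique finite measure $\mu_{Y}$ on $\Lambda'^{+}$ such that
\begin{equation}
\varphi_{\psi(\lambda)}(a_{Y})=\int\varphi'_{\lambda}(a'_{Z})\,d\mu_{Y}(Z)\qquad(\lambda\in\T'). \label{transfer}
\end{equation}
It satisfies $\|\mu_{Y}\|\leq\|\Phi\|$.
\end{lemma}

\begin{proof}
Let $\mu_{Y}$ be a weak* cluster point of $\Phi(\sigma_{Y}\ast e_{j})$ in the measure algebra of $G'$. It is bi-invariant, of norm at most $\|\Phi\|$. For $f\in\A(X)$, the sequence $\Phi(\sigma_{Y}\ast e_{j})\ast\Phi f$ converges in norm to $\Phi(\sigma_{Y}\ast f)$. Hence $\mu_{Y}\ast\Phi f=\Phi(\sigma_{Y}\ast f)$. Evaluating the transforms at $\lambda$, with $f$ chosen so that $\widehat{f}(\psi(\lambda))\neq0$, gives (\ref{transfer}). For uniqueness, if $\widehat{\mu}=0$ then $\mu\ast e'_{j}=0$ for all $j$, and so $\mu=0$.
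\end{proof}

\begin{lemma}
\label{Lift}
There are a point $\lambda_{0}$ in the edge of $\T'$, a ball $B$ about $\lambda_{0}$, and a continuous injective lift $\Psi:\T'\cap B\to\T$ of $\psi$ with $\Psi(\lambda_{0})=\rho$. The map $\Psi$ is holomorphic in the interior of its domain, and it sends points of the edge to points of the edge.
\end{lemma}

\begin{proof}
The map $\psi$ carries one Shilov boundary onto the other. By Lemma \ref{Shilov}, some $\lambda_{0}$ in the edge of $\T'$ is sent to the class of $\rho$. The vectors $\rho$ and $\rho'$ are regular, so the quotient maps are local homeomorphisms at $\rho$ and $\lambda_{0}$. This gives $\Psi$. Points of the edge go to $W\rho+i\fa^{\ast}$, and hence to the edge when $B$ is small. With $f_{l}$ as in Lemma \ref{Shilov} we have $\widehat{f_{l}}\circ\Psi=\widehat{\Phi f_{l}}$, which proves holomorphy for small $B$.
\end{proof}

\subsection{The invariant $(W,\rho)$}

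Holomorphy alone cannot force $\Psi$ to be affine, since in rank one the interior of $\T/\Wt$ is conformally a disk. The extra information is the uniform bound in Lemma \ref{Transfer}. To exploit it, we use the standard fact that a function of small Fourier algebra norm has many additive quadruples, as in \cite{GS}. We also need a classical boundary uniqueness principle, whose short proof we recall.

\begin{lemma}
\label{Unique}
Let $O,Q\subseteq\mathbb{R}^{p}$ be convex open sets, and let $v\neq0$ satisfy $sv\in O$ for $0<s<s_{0}$. Let $F$ be holomorphic on $O+iQ$ and continuous on $(O\cup\{0\})+iQ$. If $F(iy)=0$ for all $y$ in a set $E\subseteq Q$ of positive measure, then $F=0$.
\end{lemma}

\begin{proof}
By Fubini's theorem, for almost every $y\in E$ the line $y+\mathbb{R}v$ meets $E$ in a set of positive length. For such $y$, the function $\zeta\mapsto F(iy+\zeta v)$ is holomorphic where $0<\operatorname{Re}\zeta<s_{0}$ and $y+(\operatorname{Im}\zeta)v\in Q$. Its boundary values vanish on a set of positive length, so it is zero by the Luzin--Privalov theorem. Fix $s\in(0,s_{0})$. The real analytic function $y\mapsto F(sv+iy)$ then vanishes on a set of positive measure, hence on $Q$. So the Taylor series of $F$ vanishes at the points of $sv+iQ$.
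\end{proof}

\begin{proposition}
\label{Local}
Near $\lambda_{0}$, the map $\Psi$ is the restriction of a complex affine map.
\end{proposition}

\begin{proof}
Let $Q$ be a small open ball about $0$ in $\fa'^{\ast}$, and let $O=Q\cap(\operatorname{int}\Pi'-\rho')$. Then $\Psi$ is defined on $\lambda_{0}+\overline{O}+iQ$. For $\xi\in Q$ write $\Psi(\lambda_{0}+i\xi)=\rho+i\eta(\xi)$, where $\eta$ is continuous with values in $\fa^{\ast}$ and $\eta(0)=0$.

Fix $Y\in\Lambda\cap\fa^{+}$ and put $u(\xi)=\eta(\xi)(Y)$. Choose $\chi\in C_{c}^{\infty}(Q)$ with $\chi(0)=1$, such that $|u|<1$ on the support of $\chi$. For $j\geq1$ define, using (\ref{edge}),
\begin{equation*}
g_{j}(\xi)=\chi(\xi)\,\varphi_{\rho+i\eta(\xi)}(a_{jY})=e^{iju(\xi)}b_{j}(\xi),\qquad b_{j}(\xi)=\chi(\xi)\,\mathcal{F}P_{jY}(\eta(\xi)).
\end{equation*}
We have $|b_{j}|\leq|\chi|$. By Lemma \ref{Tight}, $b_{j}$ converges pointwise to the continuous function $b=\chi\cdot\bc(\rho+i\eta)$, and $b(0)=1$. Hence $\|g_{j}\|_{2}\to\|b\|_{2}>0$.

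By (\ref{edge}) for $X'$, each function $\xi\mapsto\varphi'_{\lambda_{0}+i\xi}(a'_{Z})$ is the Fourier transform of a measure of norm one. By Lemma \ref{Transfer}, $g_{j}$ is therefore the product of $\chi$ and the Fourier transform of a measure of norm at most $\|\Phi\|$. So $g_{j}=\mathcal{F}\gamma_{j}$ with $\sup_{j}\|\gamma_{j}\|_{1}<\infty$. H\"{o}lder's inequality gives $\|\gamma_{j}\|_{2}^{6}\leq\|\gamma_{j}\|_{1}^{2}\|\gamma_{j}\|_{4}^{4}$. By the Euclidean Plancherel theorem, it follows that
\begin{equation}
\liminf_{j\to\infty}\|g_{j}\ast g_{j}\|_{2}^{2}>0. \label{energy}
\end{equation}

For a triple $(\xi_{1},\xi_{2},\xi_{3})$ write $\xi_{4}=\xi_{1}+\xi_{2}-\xi_{3}$. Let $Q_{3}$ be the convex open set of triples with $\xi_{1},\ldots,\xi_{4}\in Q$, and define $O_{3}$ from $O$ in the same way. On $Q_{3}$ put $D=u(\xi_{1})+u(\xi_{2})-u(\xi_{3})-u(\xi_{4})$. Dominated convergence gives
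\begin{equation*}
\|g_{j}\ast g_{j}\|_{2}^{2}=\int_{Q_{3}}e^{ijD}\,b(\xi_{1})b(\xi_{2})\overline{b(\xi_{3})b(\xi_{4})}\,d\xi_{1}d\xi_{2}d\xi_{3}+o(1).
\end{equation*}
We have $|D|<2\pi$ wherever the integrand is nonzero, so there the Ces\`{a}ro means of $e^{ijD}$ converge to the indicator function of $\{D=0\}$. By (\ref{energy}), this set has positive measure.

Now let $U(z)=\Psi(\lambda_{0}+z)(Y)$ and
\begin{equation*}
F(z_{1},z_{2},z_{3})=U(z_{1})+U(z_{2})-U(z_{3})-U(z_{1}+z_{2}-z_{3}).
\end{equation*}
This function is holomorphic on $O_{3}+iQ_{3}$, and it has continuous boundary values $iD$ on $iQ_{3}$. Since $(1-s)\rho'$ is interior to $\Pi'$ for $0<s<1$, Lemma \ref{Unique} applies with $v=-(\rho',\rho',\rho')$. Thus $F=0$. Differentiating in $z_{1}$ and in $z_{2}$, we find that all second derivatives of $U$ vanish. So $U$ is affine. The vectors $Y\in\Lambda\cap\fa^{+}$ span $\fa$, so $\Psi$ is affine on $\lambda_{0}+\overline{O}+iQ$.
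\end{proof}

Analytic continuation now makes this statement global.

\begin{theorem}
\label{Linear}
Let $\Phi:\A(X)\to\A(X')$ be an isomorphism. There are a linear bijection $T:\fa'^{\ast}\to\fa^{\ast}$ and a vector $\beta\in\fa^{\ast}$ such that
\begin{equation*}
\widehat{\Phi f}(\lambda)=\widehat{f}(T\lambda+i\beta)\qquad(f\in\A(X),\ \lambda\in\T'),
\end{equation*}
and
\begin{equation}
TW'T^{-1}=W,\qquad T\rho'=\rho,\qquad T\Lambda'^{\perp}=\Lambda^{\perp}. \label{data}
\end{equation}
In particular, $X$ and $X'$ are both real or both non-Archimedean. In the real case $\beta=0$ and $T$ is unique.
\end{theorem}

\begin{proof}
Let $S$ be the affine map of Proposition \ref{Local}, and $T$ its linear part. By Lemma \ref{Lift}, $T$ is injective and maps $\fa'^{\ast}$ into $\fa^{\ast}$. If $f$ is a test function then $\widehat{f}$ is entire, so the identity $\widehat{\Phi f}=\widehat{f}\circ S$ extends from an open set to all of $\T'$. Such transforms separate the $\Wt$-orbits in $\fa_{\mathbb{C}}^{\ast}$, by Theorem \ref{PW}. Hence $S$ maps $\T'$ into $\T$ and lifts $\psi$.

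Given $w'\in\Wt'$, each $\lambda\in\T'$ satisfies $Sw'\lambda=wS\lambda$ for some $w\in\Wt$. The group $\Wt$ is countable, so a single $w$ works on a set of positive measure, and hence everywhere. In the same way $\psi^{-1}$ has an injective affine lift $S'$, and $SS'\in\Wt$. It follows that $S$ is bijective and that $S\Wt'S^{-1}=\Wt$. Comparing linear parts and translation subgroups gives the first and third identities in (\ref{data}).

The group $SW'S^{-1}\subseteq\Wt$ fixes $S(0)$. Taking real parts, we see that $W$ fixes $\operatorname{Re}S(0)$, which is therefore zero. So $S(0)=i\beta$ with $\beta$ real, and $S\lambda_{0}=\rho$ gives $T\rho'=\rho$. In the real case $W$ fixes $S(0)$ itself, so $\beta=0$. Two linear lifts of $\psi$ then differ by an element of $W$, and only the identity of $W$ fixes $\rho$.
\end{proof}

The pair $(W,\rho)$ describes the tube, but it is not a complete invariant of the algebra.

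\begin{example}
\label{MainEx}
The spaces $SL_{3}(\mathbb{R})/SO(3)$ and $SL_{3}(\mathbb{C})/SU(3)$ have root system $A_{2}$, with multiplicities $1$ and $2$ respectively. A dilation satisfies (\ref{data}). Theorem \ref{Walls} below shows that their spherical algebras are nevertheless not isomorphic.
\end{example}

\subsection{The invariants $n_{\alpha}$}

Assume now that we are in the real case. A map $T$ as in (\ref{data}) induces a bijection $\alpha'\mapsto\alpha$ from $\Sigma_{0}'^{+}$ onto $\Sigma_{0}^{+}$, defined by $Ts_{\alpha'}T^{-1}=s_{\alpha}$.

\begin{definition}
A linear bijection $T:\fa'^{\ast}\to\fa^{\ast}$ is admissible if $TW'T^{-1}=W$, $T\rho'=\rho$, and $n'_{\alpha'}=n_{\alpha}$ for all $\alpha'\in\Sigma_{0}'^{+}$.
\end{definition}

\begin{theorem}
\label{Walls}
In the real case, the map $T$ of Theorem \ref{Linear} is admissible.
\end{theorem}

\begin{proof}
Use $T$ and its transpose to identify $\fa'^{\ast}$ with $\fa^{\ast}$ and $\fa'$ with $\fa$. The two spaces then have the same $W$ and the same $\rho$. They also have the same positive chamber, since it is defined by the inequalities $(\rho-w\rho)(Y)>0$ for $w\neq1$.

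Fix $Y\in\fa^{+}$, and let $\nu_{j}$ be the translate of $\mu_{jY}$ by $-jY$. Along a subsequence, $\nu_{j}$ converges weak* to a measure $\nu$ on $\fa$ with $\|\nu\|\leq\|\Phi\|$. On the edge, (\ref{edge}) turns (\ref{transfer}) into an equality of Fourier transforms. So for every $g\in C_{c}(\fa)$,
\begin{equation*}
\int g\,dP_{jY}=\int g_{j}\,d\nu_{j},\qquad\text{where}\quad g_{j}(Z)=\int g(Z+Z_{1})\,dP'_{jY+Z}(Z_{1}).
\end{equation*}
The function $g_{j}$ is defined on $\overline{\fa^{+}}-jY$, which carries $\nu_{j}$. Define $g_{\infty}\in C_{0}(\fa)$ by the same formula with $P'_{\infty}$. By the convergence in Lemma \ref{Tight}, $g_{j}\to g_{\infty}$ uniformly on compact sets. By tightness, $g_{j}(Z)\to0$ as $|Z|\to\infty$, uniformly in $j$. Hence $\sup|g_{j}-g_{\infty}|\to0$, and in the limit $\int g\,dP_{\infty}=\int g_{\infty}\,d\nu$. This says that $P_{\infty}=\nu\ast P'_{\infty}$, so
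\begin{equation*}
|\bc(\rho+i\xi)|\leq\|\Phi\|\,|\bc'(\rho+i\xi)|\qquad(\xi\in\fa^{\ast}).
\end{equation*}
Applying the same argument to $\Phi^{-1}$, we obtain $|\bc(\rho+i\xi)|\asymp|\bc'(\rho+i\xi)|$.

We now compare the rates of decay in (\ref{size}). A ray which lies in no wall gives $\sum n_{\gamma}=\sum n'_{\gamma'}$. This finishes the proof in rank one. In higher rank, a ray which lies in the wall of $\alpha$ and in no other gives $\sum_{\gamma\neq\alpha}n_{\gamma}=\sum_{\gamma'\neq\alpha'}n'_{\gamma'}$. Subtracting, $n_{\alpha}=n'_{\alpha'}$.
\end{proof}

\section{Applications and Examples}

It remains to decide which admissible maps come from isomorphisms. We shall see that all of them do. The main work is in rank one, where an admissible map need not preserve the multiplicities.

\subsection{Spaces of Rank One}

Let $X$ have rank one and dimension $d=n_{\alpha}+1$. Rescale the metric so that $|\rho|=1$, and identify $\fa$ with $\mathbb{R}$ by arc length. The tube is the strip $|\operatorname{Re}\lambda|\leq1$. With a suitable Haar measure, $\A(X)$ is the space $L^{1}((0,\infty),A(t)dt)$, where
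\begin{equation}
A(t)=\left(\frac{\sinh at}{a}\right)^{d-1}(\cosh at)^{m_{2\alpha}},\qquad a=\frac{2}{m_{\alpha}+2m_{2\alpha}}. \label{density}
\end{equation}
From this formula and Theorem \ref{GK} we get, for $t>0$ and $\xi>0$,
\begin{equation}
A(t)\asymp\min(t,1)^{d-1}e^{2t},\qquad|\bc(i\xi)|^{-2}\asymp\xi^{2}(1+\xi)^{d-3}. \label{rankone}
\end{equation}

In this subsection primes denote derivatives in $t$. The function $\varphi_{\lambda}(t)=\varphi_{\lambda}(a_{t})$ solves $\varphi''+(A'/A)\varphi'=(\lambda^{2}-1)\varphi$. Thus $u(t,\xi)=A(t)^{1/2}\varphi_{i\xi}(t)$ solves
\begin{equation*}
u''+\xi^{2}u=Vu,\qquad V=\left(\frac{A'}{2A}\right)'+\left(\frac{A'}{2A}\right)^{2}-1 .
\end{equation*}
Put $\nu=(d-2)/2\geq0$. By (\ref{density}), $V$ decays exponentially at infinity, and the function $V_{0}(t)=V(t)-(\nu^{2}-\frac{1}{4})t^{-2}$ is bounded and integrable on $(0,\infty)$.

The comparison of $u$ with a Bessel function is classical; see \cite{Chebli,ST}. We prove the version we need, which is uniform on the whole half-line. Let
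\begin{equation*}
u_{0}(t,\xi)=2^{\nu}\Gamma(\nu+1)\,\xi^{-\nu}\sqrt{t}\,J_{\nu}(\xi t).
\end{equation*}
This function depends on $X$ only through $d$.

\begin{lemma}
\label{Bessel}
There is a constant $C$ such that, for all $t>0$,
\begin{equation*}
|u(t,\xi)|\leq C\xi^{-1}\quad(0<\xi\leq1),\qquad|u(t,\xi)-u_{0}(t,\xi)|\leq C\xi^{-(d+1)/2}\quad(\xi\geq1).
\end{equation*}
\end{lemma}

\begin{proof}
Let $0<\xi\leq1$. Then $u$ is uniformly bounded for $t\leq1$, and so is $u'(1)$. For $t\geq1$,
\begin{equation*}
u(t)=u(1)\cos\xi(t-1)+u'(1)\frac{\sin\xi(t-1)}{\xi}+\int_{1}^{t}\frac{\sin\xi(t-s)}{\xi}V(s)u(s)\,ds .
\end{equation*}
Bound the two quotients by $t$. Since $\int_{1}^{\infty}s|V(s)|ds<\infty$, Gronwall's inequality gives $|u(t)|\leq Ct$. Insert this in the integral, and now bound the quotients by $1/\xi$. This gives the first estimate.

Let $\xi\geq1$ and put $\ell(x)=\min(x,1)^{\nu+1/2}$. The Bessel functions satisfy $|\sqrt{x}J_{\nu}(x)|\leq C\ell(x)$ and $|\sqrt{x}Y_{\nu}(x)|\leq C/\ell(x)$, including when $\nu=0$. So for $s\leq t$ the kernel
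\begin{equation*}
E(t,s)=\frac{\pi}{2}\sqrt{ts}\,\bigl(J_{\nu}(\xi s)Y_{\nu}(\xi t)-Y_{\nu}(\xi s)J_{\nu}(\xi t)\bigr)
\end{equation*}
satisfies $|E(t,s)|\leq C\xi^{-1}\ell(\xi t)/\ell(\xi s)$. We claim that
\begin{equation}
u(t)-\int_{0}^{t}E(t,s)V_{0}(s)u(s)\,ds=u_{0}(t). \label{volterra}
\end{equation}
Indeed, both sides solve $y''+\xi^{2}y=(\nu^{2}-\frac{1}{4})t^{-2}y$ and are asymptotic to $t^{\nu+1/2}$ at $0$, and these conditions determine $y$.

The function $w(t)=\xi^{\nu+1/2}|u(t)|/\ell(\xi t)$ is bounded near $0$. By (\ref{volterra}),
\begin{equation*}
w(t)\leq C+C\int_{0}^{t}|V_{0}(s)|\,w(s)\,ds,
\end{equation*}
so $w$ is bounded uniformly in $t$ and $\xi$. The integral in (\ref{volterra}) is therefore at most $C\xi^{-\nu-3/2}$ in modulus, and $\nu+\frac{3}{2}=\frac{d+1}{2}$.
\end{proof}

We pass from this estimate to an $L^{1}$ bound by combining Plancherel's theorem with a bound on supports, in the manner of Cheeger, Gromov and Taylor \cite{CGT}. Nothing is lost at large radius, because a large ball has volume comparable to the area of its boundary.

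\begin{theorem}
\label{RankOne}
Let $X_{1},X_{2}$ be symmetric spaces of noncompact type, of rank one and of the same dimension, both scaled so that $|\rho|=1$. There is an isomorphism $\Phi:\A(X_{1})\to\A(X_{2})$ with $\widehat{\Phi f}=\widehat{f}$ for all $f$. It is isometric only if $X_{1}$ and $X_{2}$ have the same multiplicities.
\end{theorem}

\begin{proof}
We attach the indices $1$ and $2$ to the objects above. By (\ref{rankone}), the function $\omega=(A_{2}/A_{1})^{1/2}$ is bounded. For $t>0$ put
\begin{equation*}
R_{t}(\lambda)=\varphi_{\lambda}^{(1)}(t)-\omega(t)\varphi_{\lambda}^{(2)}(t).
\end{equation*}
Then $A_{1}(t)^{1/2}R_{t}(i\xi)=u_{1}(t,\xi)-u_{2}(t,\xi)$. The two spaces share the same $u_{0}$, so Lemma \ref{Bessel} and (\ref{rankone}) give
\begin{equation*}
|R_{t}(i\xi)|^{2}\,|\bc_{2}(i\xi)|^{-2}\leq\frac{C}{A_{1}(t)(1+\xi)^{2}}\qquad(t>0,\ \xi>0).
\end{equation*}
By Theorem \ref{GK}, $R_{t}$ is the transform of a radial function $k_{t}\in L^{2}(X_{2})$ with $\|k_{t}\|_{2}^{2}\leq C/A_{1}(t)$. By dominated convergence, $k_{t}$ depends continuously on $t$ in $L^{2}$.

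The function $R_{t}$ is even and entire. Since $|H(a_{t}k)|\leq t$, formula (\ref{phi}) gives $|R_{t}(\lambda)|\leq Ce^{t(1+|\operatorname{Re}\lambda|)}$. By the classical Paley--Wiener theorem, $R_{t}\widehat{e_{j}}$ is the Laplace transform of an even test function supported in $[-t-1/j,t+1/j]$. By Theorem \ref{PW}, $k_{t}\ast e_{j}$ is supported in the ball of radius $t+1/j$. Letting $j\to\infty$, we see that $k_{t}$ is supported in the ball of radius $t$. Hence $\widehat{k_{t}}$ is entire and equal to $R_{t}$, and $t\mapsto k_{t}$ is continuous in $L^{1}$. The Cauchy--Schwarz inequality and (\ref{rankone}) give
\begin{equation*}
\|k_{t}\|_{1}^{2}\leq\frac{C}{A_{1}(t)}\int_{0}^{t}A_{2}(s)\,ds\leq C\qquad(t>0).
\end{equation*}

We may therefore define a bounded operator from $\A(X_{1})$ to $\A(X_{2})$ by
\begin{equation*}
\Phi f=\frac{f}{\omega}+\int_{0}^{\infty}f(t)\,k_{t}\,A_{1}(t)\,dt .
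\end{equation*}
Since $A_{2}/\omega=\omega A_{1}$, we have
\begin{equation*}
\widehat{\Phi f}(\lambda)=\int_{0}^{\infty}f(t)\left(\omega(t)\varphi_{\lambda}^{(2)}(t)+R_{t}(\lambda)\right)A_{1}(t)\,dt=\widehat{f}(\lambda).
\end{equation*}
So $\Phi$ is a homomorphism, and exchanging the two spaces produces its inverse.

The measure attached to $\Phi$ by Lemma \ref{Transfer} is $\mu_{t}=\omega(t)\sigma_{t}+k_{t}$. Its two terms are mutually singular, so $\omega\leq\|\Phi\|$. In the same way $1/\omega\leq\|\Phi^{-1}\|$. If $\Phi$ is isometric, it follows that $A_{1}=A_{2}$. The complex zeros of order $d-1$ of the function (\ref{density}) form the set $(i\pi/a)\mathbb{Z}$, because $m_{2\alpha}<d-1$. So $a_{1}=a_{2}$, and the multiplicities agree.
\end{proof}

\begin{example}
The real hyperbolic $4$-space and the complex hyperbolic plane have isomorphic spherical algebras. So do the real, complex, quaternionic and octonionic hyperbolic spaces of real dimension $16$. In each case there is exactly one isomorphism, by Theorem \ref{Linear}, and it is not an isometry.
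\end{example}

\subsection{Classification in the Real Case}

In higher rank, the angles between the roots allow us to separate $m_{\alpha}$ from $m_{2\alpha}$. We use two facts from Cartan's classification \cite[Chapter X, Table VI]{DG}. First, an irreducible space of noncompact type is determined up to homothety by its root system with multiplicities. Second, the spaces of type $BC_{2}$ are those of $SU(2,p)$ and $Sp(2,p)$ with $p\geq3$, of $SO^{\ast}(10)$, and of $E_{6(-14)}$. If $\alpha$ is the short simple root and $\gamma$ the long one, their multiplicities $(m_{\gamma};m_{\alpha},m_{2\alpha})$ are
\begin{equation}
(2;2p-4,1),\qquad(4;4p-8,3),\qquad(4;4,1),\qquad(6;8,1). \label{table}
\end{equation}
In each case $n_{\gamma}$ is even and $n_{\alpha}$ is odd.

An admissible map $T$ sends the chamber containing $\rho'$ to the chamber containing $\rho$, so it matches the simple reflections. For a simple root $\alpha$ we have $\rho-s_{\alpha}\rho=(m_{\alpha}+2m_{2\alpha})\alpha$. Dividing by $n_{\alpha}=n'_{\alpha'}$, we obtain
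\begin{equation}
T(\kappa'_{\alpha'}\alpha')=\kappa_{\alpha}\alpha,\qquad\text{where}\quad\kappa_{\alpha}=\frac{m_{\alpha}+2m_{2\alpha}}{m_{\alpha}+m_{2\alpha}}\in[1,2). \label{kappa}
\end{equation}

\begin{lemma}
\label{Higher}
If $X$ and $X'$ are irreducible of rank $r\geq2$, then every admissible map carries $\Sigma'$ onto $\Sigma$ and preserves multiplicities.
\end{lemma}

\begin{proof}
The numbers $n_{\alpha}$ and $\kappa_{\alpha}$ determine $m_{\alpha}$ and $m_{2\alpha}$, and every indivisible root is conjugate to a simple one. By (\ref{kappa}), it suffices to show that $\kappa'_{\alpha'}=\kappa_{\alpha}$ for all simple roots. If both root systems are reduced, all these numbers equal $1$.

By symmetry, we may now assume that $\Sigma$ has type $BC_{r}$. Exactly one simple root $\alpha$ has $\kappa_{\alpha}>1$. It is an end node of the diagram, joined by a double bond to a longer root $\gamma$. Then $\alpha'$ and $\gamma'$ are also joined by a double bond.

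Suppose that $\kappa'_{\gamma'}>1$. Then $\Sigma'$ has type $BC_{r}$, and $\gamma'$ is its short end node. So both $\alpha$ and $\gamma$ are end nodes, and $r=2$. By (\ref{table}), $n'_{\gamma'}$ is odd and $n_{\gamma}$ is even, which contradicts admissibility.

Thus $\kappa'_{\gamma'}=1$ and $T\gamma'=\gamma$. We have $s_{\gamma}\alpha=\alpha+\gamma$, and $s_{\gamma'}\alpha'=\alpha'+l\gamma'$ with $l\in\{1,2\}$. Applying $T$ to the second identity gives $l=\kappa_{\alpha}/\kappa'_{\alpha'}<2$. So $\kappa'_{\alpha'}=\kappa_{\alpha}>1$. Hence $\Sigma'$ has type $BC_{r}$ with short simple root $\alpha'$, and all the other numbers $\kappa$ and $\kappa'$ equal $1$.
\end{proof}

We can now state the classification.

\begin{theorem}
\label{Main}
Let $X$ and $X'$ be Riemannian symmetric spaces of noncompact type.
\begin{enumerate}
\item The formula $\widehat{\Phi f}=\widehat{f}\circ T$ defines a bijection between the isomorphisms $\Phi:\A(X)\to\A(X')$ and the admissible maps $T:\fa'^{\ast}\to\fa^{\ast}$.

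\item The algebras $\A(X)$ and $\A(X')$ are isomorphic if and only if there is a bijection between the irreducible factors of $X$ and those of $X'$ under which corresponding factors either are homothetic, or have rank one and equal dimensions.

\item They are isometrically isomorphic if and only if there is such a bijection under which all corresponding factors are homothetic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems \ref{Linear} and \ref{Walls}, each isomorphism is given by a unique admissible map, and this map determines it.

Conversely, let $T$ be admissible. It induces an isomorphism of Coxeter graphs, whose components correspond to the irreducible factors. By (\ref{kappa}), $T$ is a direct sum of admissible maps $T_{l}$ between paired factors $X_{l}$ and $X'_{l}$.

If these factors have rank one, then they have equal dimensions, and $T_{l}$ is induced by the isomorphism $\Phi_{l}$ of Theorem \ref{RankOne}. If they have higher rank, then $T_{l}$ preserves roots and multiplicities by Lemma \ref{Higher}, so the factors are homothetic. The radial density $\prod_{\alpha>0}(\sinh\alpha)^{m_{\alpha}}$ depends only on roots and multiplicities. By Harish-Chandra's expansion \cite[Chapter IV, \S5]{GGA}, so do the functions $\varphi_{\lambda}(a_{Y})$. Hence a linear change of variables on the chamber, with a suitable constant factor, is an isometric isomorphism $\Phi_{l}$ which induces $T_{l}$.

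The spherical algebra of a product is the projective tensor product of the spherical algebras of the factors. So $\Phi=\bigotimes_{l}\Phi_{l}$ is an isomorphism which induces $T$. This proves (1) and the necessity in (2). Sufficiency follows from the same tensor product construction, since homothetic spaces have isometrically isomorphic algebras. This also gives sufficiency in (3).

Finally, suppose that $\Phi=\bigotimes_{l}\Phi_{l}$ is isometric. Each $\Phi_{l}^{\pm1}$ preserves the integral $\widehat{f}(\rho)$, so it has norm at least $1$. The norm of a tensor product is the product of the norms, so each $\Phi_{l}$ is isometric. By Theorem \ref{RankOne}, the paired factors of rank one are then homothetic as well.
\end{proof}

\begin{corollary}
Let $X$ be a symmetric space of noncompact type. The algebra $\A(X)$ determines the rank and the dimension of $X$, and its automorphism group is finite. If $X$ is irreducible, this group is isomorphic to the group of permutations of the simple roots which preserve Cartan integers and multiplicities.
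\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{Main}(2). By (\ref{kappa}), an admissible map is determined by the permutation it induces on the simple roots, which gives finiteness. In rank one the only admissible map is the identity. In higher rank, apply Lemma \ref{Higher}.
\end{proof}

\subsection{Chevalley Groups over Local Fields}

By Satake's theorem, the Hecke algebra of compactly supported bi-invariant functions on $\mathbf{G}(F)$ does not depend on $F$. Its completion does.

\begin{theorem}
Let $\mathbf{G},\mathbf{G}'$ be simply connected, almost simple Chevalley groups, and let $F,F'$ be non-Archimedean local fields with residue fields of sizes $q,q'$. The spherical algebras of $\mathbf{G}(F)$ and $\mathbf{G}'(F')$ are isomorphic if and only if $q=q'$ and the root systems of $\mathbf{G}$ and $\mathbf{G}'$ are isomorphic.
\end{theorem}

\begin{proof}
Let $T$ be given by Theorem \ref{Linear}. By (\ref{data}), it matches the simple reflections, and its transpose $T^{t}$ maps $\Lambda$ onto $\Lambda'$. A simple coroot $\alpha^{\vee}$ is the only primitive vector of $\Lambda$ which is reversed by $s_{\alpha}$ and on which $\rho$ is positive. Hence $T^{t}\alpha^{\vee}=\alpha'^{\vee}$. A root is determined by its coroot and its reflection, so $T$ is an isomorphism of root systems. Moreover,
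\begin{equation*}
\log q=\rho(\alpha^{\vee})=\rho'(\alpha'^{\vee})=\log q' .
\end{equation*}
Conversely, Macdonald's formulas \cite{Mac} express both $\varphi_{\lambda}(a_{Y})$ and the volume of $Ka_{Y}K$ in terms of the root system and $q$ alone. So these data determine the algebra.
\end{proof}

For instance, the spherical algebras of the groups $SL_{2}(\mathbb{Q}_{p})$ are pairwise nonisomorphic, although the character space of each is conformally a closed disk.

\end{document}
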